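# Informational Puts with Hidden Strikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Sanguanmoo and Uzui (2024) show that dynamic public information closes the gap between favorable and adversarial equilibrium selection when identical players choose between two actions. We close this gap in supermodular games with many actions and heterogeneous players, and against a stronger benchmark: the best equilibrium under arbitrary *private* information. The designer announces a target path and discloses the state if play falls behind it by a secret random amount. In the binary game we drop the dominant state assumption, solve the problem exactly, and retain sequential optimality. With rich states and a deadline, neither complementarities nor a monotone objective is needed. Sequential optimality can fail once players are heterogeneous.

## 1. Introduction

Creditors roll over debt, firms reset prices, and consumers change platforms at staggered dates. Each decision depends on an unknown state and on what others will do before the next opportunity to act. A policymaker who controls information can influence both forecasts, but she may be unable to choose among the equilibria that her policy creates.

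Koh, Sanguanmoo and Uzui (2024, henceforth KSU) show that this inability can be costless. Their Theorem 1 assumes identical players, two actions, strategic complementarities, and a state in which the designer's preferred action is dominant. It shows that a public policy, the *informational put*, guarantees in the limit the value of the best equilibrium under public information, and that it is sequentially optimal.

Their construction uses the fact that the desired behavior is the same for every player at every date. With several populations or actions, the best equilibrium may call for gradual disclosure and for different groups to move in different directions. We implement such equilibria without having to compute them.

1. **Value: no multiplicity gap in supermodular games.** Allow finitely many populations, each with its own ordered actions, payoffs, discount rate and revision rate. Suppose that under some belief everyone prefers higher actions. Then public information guarantees, in the limit, the value of the best equilibrium under any public or private information (Theorem 1). In particular, private information is worthless in the model of KSU. For pessimistic priors they obtain only a bound on its value, and only for convex objectives (their Theorem 1B).

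2. **The binary game: an exact solution.** Without a dominant state, one inequality decides the problem. If it holds, there is no multiplicity gap. If it fails, no policy eliminates the worst path. In both cases there is no commitment gap (Theorem 2).

3. **Beyond complementarities.** Suppose that states are rich and revisions stop at a deadline. Then, in *any* game, every equilibrium outcome of every policy is virtually implementable by public information. The gap therefore vanishes for every continuous objective. For rich binary coordination games no deadline is needed (Theorem 3).

All three results use one policy. With high probability, the announced target is drawn together with the state from the equilibrium to be implemented. With small probability it is a *decoy*, under which compliance is optimal whatever others do. The secret threshold, or *hidden strike*, turns this small incentive into a guarantee.

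Two examples show the limits of the results. With three actions, a state in which the highest action is dominant is not enough. With two populations, there can be a commitment gap. We do not know whether the deadline can be removed from Theorem 3 in general.

**Related literature.** The idea of answering shortfalls with signals that are probably mildly good, and of chaining these signals toward a dominance region, is due to KSU. It builds on the contagion arguments of Frankel and Pauzner (2000) and Burdzy, Frankel and Pauzner (2001), in the framework of Matsui and Matsuyama (1995). What we add is the decoy, which allows arbitrary stochastic targets, and the hidden strike, which replaces a chain of calibrated signals. Basak and Zhou (2020, 2025) obtain uniqueness in regime change games by different policies.

In static games, Morris, Oyama and Takahashi (2024) show that adversarial selection imposes constraints beyond obedience. Koessler, Scarsini and Tomala (2025) obtain full implementation in static nonatomic games with a strictly concave potential. In both papers private information can help. Kuwahara, Mikami and Yamamoto (2026) replace private messages by public ones, using players' types as encryption keys. Our equivalence holds because aggregate play is observed, and is closer in spirit to McKelvey and Page (1986). Our richness condition strengthens that of Weinstein and Yildiz (2007). Using an unlikely event to start an elimination argument recalls Abreu and Matsushima (1992).

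## 2. Model

**Environment.** The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $\mu_0$. There are finitely many populations $p$, each a unit mass of players with a finite action set $S_p$. Aggregate play is $x_t=(x^p_t)_p\in\prod_p\Delta(S_p)$, with $x_0$ given.

Members of population $p$ revise their actions at the ticks of independent Poisson clocks of rate $\lambda_p>0$. Revisions stop at a date $T\in(0,\infty]$, after which actions are frozen. KSU take $T=\infty$; a finite deadline is as in Kamada and Kandori (2020). Thus a feasible path $\mathbf x$ solves
$$\dot x^p_t=\lambda_p(\alpha^p_t-x^p_t)\quad\text{for a.e. }t<T,$$
where $\alpha^p_t\in\Delta(S_p)$ is the distribution of choices among revising players.

Let $X$ be the set of feasible paths, which is compact under locally uniform convergence. Let $\mathcal F_t$ be generated by the path up to $t$. We read $\alpha_t$ from the left derivative of the path, so that $\alpha_t$ is $\mathcal F_t$-measurable.

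**Payoffs.** Flow payoffs $u_p(a,x,\theta)$ are continuous in $x$, bounded in absolute value by $B$, and discounted at rate $r_p>0$. Put $\beta_p(s)=e^{-r_ps-\lambda_p\min\{s,T\}}$. A player revising at $t$ compares actions by
$$U^p_t(a;\mathbf x,\theta)=\int_t^\infty\beta_p(s)\,u_p(a,x_s,\theta)\,ds .$$
Her normalized gain from $a$ over $b$, with $p$ suppressed, is
$$g^{ab}_t(\mathbf x,\theta)=\frac{U^p_t(a;\mathbf x,\theta)-U^p_t(b;\mathbf x,\theta)}{\int_t^\infty\beta_p(s)\,ds}\in[-2B,2B].$$

The game is *supermodular* if each $S_p$ is totally ordered and $u_p(a,x,\theta)-u_p(b,x,\theta)$ is nondecreasing in $x$ whenever $a>b$. Here aggregate play is ordered by first-order stochastic dominance in each population. A belief $\nu\in\Delta(\Theta)$ is *dominant* if
$$\mathbb E_\nu[u_p(a,x,\theta)-u_p(b,x,\theta)]>0\quad\text{for all }p,\ x\text{ and }a>b.$$

The *binary game* is the supermodular game with one population, actions $\{0,1\}$ and $T=\infty$. There we write $A_t$ for the share playing 1 and $\Delta u=u(1,\cdot)-u(0,\cdot)$. KSU study the binary game with $\Delta u$ smooth and strictly increasing in $A$, and with a state $\theta^*$ such that $\Delta u(0,\theta^*)>0$. The point mass on $\theta^*$ is then a dominant belief.

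**Dynamic information policies.** A policy sends messages over time as a function of the state, past play and the designer's randomization. A *public* policy conditions on aggregate play and sends commonly observed messages. A *private* policy may address and monitor players individually. As in KSU, including their treatment of private information, all players observe past aggregate play.

**Strategies and equilibria.** We maintain the usual continuum conventions. Policies and strategies induce well-defined play, the exact law of large numbers holds (Sun, 2006), and $(\theta,\mathbf x)$ is unaffected by any one player's strategy and independent of her clock. *Equilibrium* means Nash equilibrium. Its *outcome* is the law of $(\theta,\mathbf x)$.

We consider only public policies that have a subgame perfect equilibrium, and we verify this for the policies we construct. For such policies Nash and subgame perfect outcomes coincide: no player can move the public history, so play can revert to a given subgame perfect equilibrium off the path.

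**Designer's problem.** The designer's payoff $\phi(\mathbf x,\theta)$ is bounded and Borel. It is *increasing* if it is nondecreasing in $\mathbf x$ for each $\theta$. Define
$$\mathrm{ADV}=\sup_{\text{public policies}}\ \inf_{\text{equilibria}}\mathbb E[\phi],\qquad \mathrm{OPT}=\sup_{\text{all policies}}\ \sup_{\text{equilibria}}\mathbb E[\phi].$$
The favorable value under public information, which is the benchmark in KSU, lies between these two. So does the adversarial value under private information.

**Sequential optimality.** A public policy is *$\varepsilon$-optimal at a history* if its worst continuation equilibrium pays within $\varepsilon$ of the value ADV of the continuation problem. It is *$\varepsilon$-sequentially optimal* if this holds at every history, on or off the path, both before and after each date's message.

## 3. Optimal dynamic information

We first describe the argument informally.

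**I. Aggregate play reveals private information.** Everyone can observe the distribution $\alpha_t$ of current choices. On average, therefore, a population does no better than a player who best responds to the aggregate path alone. Every member could be that player, so in equilibrium the population does exactly as well. Hence all actions in use are optimal given the aggregate path.

**II. Decoys make compliance strict.** Take an equilibrium outcome and announce its path $\mathbf z$ in real time. With small probability, make the same announcements when the state is instead drawn from the dominant belief. A player who expects play to stay near or above $\mathbf z$ now strictly prefers the recommended action to every lower one.

**III. The hidden strike makes compliance necessary.** The designer secretly draws a small threshold. If the target is genuine, she discloses the state when the shortfall reaches this threshold. Her silence in the face of a growing shortfall is thus evidence of a decoy.

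Consider the largest shortfall that arises without disclosure in a given equilibrium. Near that level a further disclosure is unlikely, so players comply and the shortfall cannot grow. The largest shortfall must then be zero.

**IV. Sequential optimality.** In the binary game, the same argument applies after any past shortfall. Players comply from then on, so the designer expects never to disclose and obtains her best continuation. Once the state is known, no policy can improve her guarantee.

**Construction.** The target must satisfy the following condition.

**Definition 1 (Obedience).** A finite measure $P$ on $\Theta\times X$ is *obedient* if, for a.e. $t<T$ and all $p$ and $a,b\in S_p$,
$$\int_F g_t^{ab}\,dP\ge0\quad\text{for every }F\in\mathcal F_t\text{ with }F\subseteq\{\alpha^p_t(a)>0\}.$$

Given a target $\mathbf z\in X$, the action *recommended* to population $p$ at $t$ is the highest one in the support of $\alpha^p_t(\mathbf z)$. The *shortfall* of a path $\mathbf x$ and its record are
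$$d_t=\max_{p,J}\,[z^p_t(J)-x^p_t(J)]\ge0,\qquad R_t=\sup_{s\le t}d_s .$$
We use two versions of these notions.

- *One-sided*, for supermodular games: $J$ ranges over upper sets of $S_p$, and the actions below the recommended one are *excluded*.
- *Two-sided*, for any game: targets have pure choices $\alpha_t(\mathbf z)$, the set $J$ ranges over all subsets of $S_p$, and every action other than the recommended one is excluded.

Subscripts $X$ and $\Theta$ on a measure denote its marginals.

**Definition 2 (Decoy).** A nonzero finite measure $Q$ on $\Theta\times X$ is a *decoy* for $P$ if there are $\Lambda,c,\delta_0>0$ such that:

1. $P_X\le\Lambda Q_X$.
2. For every non-anticipating Borel map $\chi:X\to X$ and a.e. $t<T$, we have $\mathbb E_Q[g^{ab}_t(\chi(\mathbf z),\theta)\mid\mathcal F_t]\ge c$ whenever $a$ is recommended, $b$ is excluded, and the shortfall $d_t$ of $\chi(\mathbf z)$ is at most $\delta_0$.

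**Definition 3 (Put with a hidden strike).** Suppose $P_\Theta+Q_\Theta\le\mu_0$ and $\delta>0$. Under the *put* $(P,Q,\delta)$, the designer secretly draws a mode and an independent strike $\xi$, uniform on $(0,\delta)$.

1. **Genuine mode.** The pair $(\theta,\mathbf z)$ has measure $P$. She announces $z_t$ at each date $t$ until $R_t$ reaches $\xi$. She then discloses $\theta$ and sends nothing more.
2. **Decoy mode.** The pair $(\theta,\mathbf z)$ has measure $Q$. She announces $z_t$ at every date.
3. **Residual mode.** The state has measure $\mu_0-P_\Theta-Q_\Theta$. She discloses it at date 0.

**Theorem 1.** *Suppose the game is supermodular and has a dominant belief.*

*(i) **Form.** Let $P^*$ be an equilibrium outcome of any public or private policy, and let $\varepsilon\in(0,1)$. There is a put with $P=(1-\varepsilon)P^*$ such that, in every equilibrium, $\mathbf x\ge\mathbf z$ almost surely in the genuine mode.*

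*(ii) **Value.** $\mathrm{ADV}=\mathrm{OPT}$ for every increasing $\phi$.*

*Proof.* See Appendix A.

In the binary game, let $\overline U(A,\theta)$ and $\underline U(A,\theta)$ be the gain $g^{10}_0$ when play starts at $A$ and all revising players choose 1 and 0, respectively. Let $\overline{\mathbf A}$ and $\underline{\mathbf A}$ be these two paths from $A_0$.

**Theorem 2.** *Consider the binary game with $\phi$ increasing. No dominant state is assumed.*

*(i) **Value.** OPT is the maximum of*
$$\sum_\theta\mu_0(\theta)\big[\rho(\theta)\phi(\overline{\mathbf A},\theta)+(1-\rho(\theta))\phi(\underline{\mathbf A},\theta)\big]$$
*over $\rho\in[0,1]^\Theta$ such that $\sum_\theta\mu_0(\theta)\rho(\theta)\overline U(A_0,\theta)\ge0$.*

*(ii) **Dichotomy.** If*
$$\max_\theta\underline U(A_0,\theta)>0,\tag{S}$$
*then $\mathrm{ADV}=\mathrm{OPT}$. If also $\mathbb E_{\mu_0}[\overline U(A_0,\theta)]>0$, some put makes $\overline{\mathbf A}$ the unique equilibrium path. If (S) fails, then $\underline{\mathbf A}$ is an equilibrium path under every policy, so $\mathrm{ADV}=\mathbb E_{\mu_0}[\phi(\underline{\mathbf A},\theta)]$.*

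*(iii) **Sequential optimality.** For every $\varepsilon>0$, some public policy is $\varepsilon$-optimal at the initial history and exactly optimal at every history after the date-0 message.*

*Proof.* See Appendix A.

For example, let $\Delta u=A-\theta$ with $\Theta\subset(0,1)$. No state is dominant, so the theorem of KSU does not apply. Condition (S) reads $\min\Theta<A_0(r+\lambda)/(r+2\lambda)$.

## 4. Robustness and generalizations

**Supermodular vs general games.** Call a game *rich* if, for every profile $\pi$ of strict rankings of the sets $S_p$, there is a belief $\nu_\pi$ under which expected flow payoffs rank actions according to $\pi$ at every $x$. This holds, for instance, if states add action-specific bonuses whose convex hull contains a large enough ball around zero. The binary game is rich if each action is strictly dominant in some state.

An outcome is *virtually implementable* if there is a sequence of public policies along which every selection of equilibrium outcomes converges weakly to it. An outcome *settles* if there is a finite date $T_0\le T$ such that, almost surely, $\alpha_t$ equals one pure profile (possibly random) for a.e. $t\in(T_0,T)$.

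**Theorem 3.** *Suppose the game is rich.*

*(i) Every obedient outcome that settles is virtually implementable.*

*(ii) If $T<\infty$, or if the game is the binary game, then every equilibrium outcome of every public or private policy is virtually implementable. Hence $\mathrm{ADV}=\mathrm{OPT}$ for every continuous $\phi$.*

*Proof.* See Appendix A.

The difficulty here is that the target may involve indifference, whereas the two-sided put needs pure recommendations. We approximate the target by a pure plan on a time grid, and then restore exact obedience using a small mass of states drawn from the beliefs $\nu_\pi$.

**Dominant belief vs dominant action.** With more than two actions, one might ask only that the highest action be strictly dominant in some state. Theorem 1 is false under this weaker assumption (Example 1 in Appendix B), because moving beliefs toward that state can destroy the incentive to take an intermediate action.

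**Homogeneous vs heterogeneous players.** KSU expect that heterogeneity does not obstruct full implementation, and Theorem 1 confirms this. Heterogeneity does obstruct sequential optimality. Example 2 has two populations, two actions and a dominant state, yet no policy is $\frac1{250}$-sequentially optimal.

**Monitoring.** Our arguments use the continuum and the immediate observation of each population's aggregate play. With Lipschitz payoffs, the proof of Theorem 1 allows $\delta$ proportional to $\varepsilon$. The exact optimality in Theorem 2(iii) also uses continuous time, since no single instant carries a positive probability of disclosure.

## 5. Discussion

**Implications for implementation via information.** In the cases covered by Theorems 1 and 3, obedience to the public history is the only constraint on the designer's value. She gains nothing from private messages or from the power to select the equilibrium. She may still gain from commitment. Thus the absence of a multiplicity gap is a general feature of staggered decisions, while the absence of a commitment gap is more special.

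**An open question.** We have neither proved nor disproved that $\mathrm{ADV}=\mathrm{OPT}$ in every rich game with $T=\infty$ and a continuous objective. By Theorem 3(i), it would suffice that settling outcomes be dense among obedient outcomes. Our two-sided decoy loses relative weight at each change of recommendation, so it does not handle targets that keep changing forever.

## Appendix A: Proofs

**Preliminaries.** Let $\kappa=\min_\theta\mu_0(\theta)$. We use two facts about the shortfall.

*(F1)* There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that the following holds. If $R_\infty\le\delta$, $a$ is recommended and $b$ is excluded, then $g^{ab}_t(\mathbf x,\theta)\ge g_t^{ab}(\mathbf z,\theta)-\omega(\delta)$.

In the two-sided version this is uniform continuity. In the one-sided version, first replace $x_s$ by the profile whose upper tails are the minima of those of $x_s$ and $z_s$. This weakly lowers the gain, and each coordinate of the new profile is within $\delta$ of $z_s$.

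*(F2)* On an interval where excluded actions are almost never chosen, $d_t$ is nonincreasing.

Indeed, there $\alpha_t^p(\mathbf x)(J)\ge\alpha^p_t(\mathbf z)(J)$ for every relevant $J$. So $f_t=z^p_t(J)-x^p_t(J)$ satisfies $\dot f\le-\lambda_pf$ before $T$, and its positive part is nonincreasing.

**Outline of proof.** Step 1 shows that equilibrium outcomes are obedient. Step 2 shows that a put enforces any obedient target that has a decoy. Steps 3–5 prove the three theorems. Step 6 verifies that the policies used have subgame perfect equilibria.

### Step 1. Equilibrium outcomes are obedient

**Lemma 1.** *Every equilibrium outcome of every public or private policy is obedient.*

*Proof.* The law of motion gives
$$x^p_s=e^{-\lambda_p\min\{s,T\}}\Big(x^p_0+\int_0^{\min\{s,T\}}\lambda_pe^{\lambda_pt}\alpha^p_t\,dt\Big).$$
By Fubini's theorem, the average expected payoff of population $p$ is
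$$\mathbb E[x^p_0\cdot U^p_0]+\mathbb E\int_0^T\lambda_pe^{\lambda_pt}\,\alpha^p_t\cdot\mathbb E[U^p_t\mid\mathcal F_t]\,dt,\tag{1}$$
where we used that $\alpha_t$ is $\mathcal F_t$-measurable.

Let $\hat\alpha_t$ be the point mass on a maximizer of $\mathbb E[U^p_t\mid\mathcal F_t]$, chosen measurably. Any player can ignore her messages and follow $\hat\alpha$. This leaves $(\theta,\mathbf x)$ unchanged, and her clock is independent of $(\theta,\mathbf x)$. So the average of these deviation payoffs is (1) with $\hat\alpha$ in place of $\alpha^p$. Averaging the equilibrium inequalities gives
$$\mathbb E\int_0^T\lambda_pe^{\lambda_pt}(\alpha^p_t-\hat\alpha_t)\cdot\mathbb E[U^p_t\mid\mathcal F_t]\,dt\ge0 .$$
The integrand is nonpositive, so it vanishes almost everywhere. This is obedience. ∎

### Step 2. The hidden strike

**Lemma 2.** *Let $P$ be obedient and let $Q$ be a decoy for $P$, with $P_\Theta+Q_\Theta\le\mu_0$. Choose $\delta\le\delta_0$ with $\Lambda\omega(\delta)\le c/4$. Under the put $(P,Q,\delta)$, consider a history at date $t_0$ with no disclosure and $R_{t_0}<\delta$. In every continuation equilibrium, almost surely, excluded actions are almost never chosen and the record $R$ stays constant.*

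*In particular, starting from date 0 and outside the residual mode, $\mathbf x\ge\mathbf z$ in the one-sided version and $\mathbf x=\mathbf z$ in the two-sided version.*

*Proof.* We condition on the announcements up to $t_0$. Outside a null set of announcements, this preserves the hypotheses on $P$ and $Q$.

Before disclosure, the target is the only public source of randomness. Play along the branch without disclosure is therefore $\chi(\mathbf z)$ for a non-anticipating map $\chi$. Let $d$ and $R$ refer to this path. In the genuine mode, the probability of no disclosure by $t$, given $(\theta,\mathbf z)$, is
$$w_t=1-\min\{R_t,\delta\}/\delta ,$$
which is $\mathcal F_t$-measurable.

*The incentive to comply.* Put $\eta=c\delta/(16B\Lambda)$. Let $F\in\mathcal F_t$ be an event on which $a$ is recommended, $b$ is excluded, $d_t\le\delta$, and $w_t-w_\infty\le\eta/\delta$ almost surely. Let $I(F)$ be the gain from $a$ over $b$, integrated over $F$ and the event of no disclosure by $t$. Write $g=g^{ab}_t(\mathbf z,\theta)$.

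In the genuine mode, with probability $w_\infty$ there is never a disclosure. Then $R_\infty\le\delta$, and the gain is at least $g-\omega(\delta)$ by (F1). With probability $w_t-w_\infty$ disclosure comes after $t$, and the gain is at least $-2B\ge g-4B$. The decoy mode contributes at least $cQ(F)$. Hence
$$I(F)\ \ge\ \int_Fw_t\,g\,dP-\Big(\omega(\delta)+\frac{4B\eta}{\delta}\Big)P(F)+cQ(F)\ \ge\ \frac c2\,Q(F).\tag{2}$$
The last step uses obedience, the $\mathcal F_t$-measurability of $w_t$, and $P(F)\le\Lambda Q(F)$. Inequality (2) holds for any play. In equilibrium it implies that $b$ is not chosen on such events.

*The largest shortfall.* Fix an equilibrium, and let $R^*$ be the $Q$-essential supremum of $\min\{R_\infty,\delta\}$. Whenever $R^*-\eta<d_t\le\delta$, we have $w_t-w_\infty\le\eta/\delta$ almost surely. By (2) and Fubini's theorem, for $Q$-a.e. target, excluded actions are almost never chosen while $d_t$ lies in this band.

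By (F2) and continuity, $d_t$ cannot rise above $\max\{d_{t_0},R^*-\eta\}$, a number smaller than $\delta$. Therefore
$$R^*\le\max\{R_{t_0},R^*-\eta\},$$
which forces $R^*=R_{t_0}$. Now $w_t=w_\infty$ and $d_t<\delta$ at all dates $t\ge t_0$, so (2) applies throughout. Since $P_X\le\Lambda Q_X$, these conclusions also hold $P$-almost surely. Finally, $R_0=0$, which gives the last claim. ∎

### Step 3. Proof of Theorem 1

By Lemma 1, $P=(1-\varepsilon)P^*$ is obedient. Let $\nu$ be the dominant belief and set
$$Q=\varepsilon\kappa\,\nu\otimes P^*_X .$$
Then $P_\Theta+Q_\Theta\le\mu_0$ and $P_X\le Q_X/(\varepsilon\kappa)$.

By compactness, the expected flow gain under $\nu$ from a higher action over a lower one is at least some $c>0$. Under $Q$ the state is independent of $\mathbf z$, and hence of $\chi(\mathbf z)$. So $Q$ is a one-sided decoy, with no restriction on the shortfall. Lemma 2 gives (i).

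For increasing $\phi$, every equilibrium of this put pays at least $(1-\varepsilon)\mathbb E_{P^*}[\phi]-\varepsilon\sup|\phi|$. Letting $\varepsilon\to0$ and taking the supremum over $P^*$ gives (ii). ∎

### Step 4. Proof of Theorem 2

The functions $\underline U$ and $\overline U$ are continuous and nondecreasing in $A$. On every path, $\underline U(A_t,\theta)\le g^{10}_t\le\overline U(A_t,\theta)$. The next lemma adapts the optional stopping bound in Step 3A of KSU.

**Lemma 3.** *Fix an obedient outcome of the binary game and a date $s$. Let $E$ be the event that a positive mass of players chooses 1 after $s$. Then $\mathbb E[1_E\,\overline U(A_s,\theta)\mid\mathcal F_s]\ge0$.*

*Proof.* Let $\mu_t$ be the right-continuous posterior given $\mathcal F_{t+}$. For all but countably many $t$, it agrees almost surely with the posterior given $\mathcal F_t$. Let $\tau=\inf\{t\ge s:\int_s^t\alpha_v(1)\,dv>0\}$, so that $E=\{\tau<\infty\}$.

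By obedience, almost surely, $\mathbb E_{\mu_t}[\overline U(A_t,\theta)]\ge0$ for a.e. $t$ with $\alpha_t(1)>0$. On $E$, such dates accumulate at $\tau$ from the right, and $A_\tau\le A_s$. Hence $\mathbb E_{\mu_\tau}[\overline U(A_s,\theta)]\ge0$ on $E$. Optional stopping completes the proof. ∎

*Part (i).* Given an equilibrium outcome, apply Lemmas 1 and 3 with $s=0$, and let $\rho(\theta)=\Pr(E\mid\theta)$. This $\rho$ is feasible. The path equals $\underline{\mathbf A}$ off $E$ and is at most $\overline{\mathbf A}$ on $E$. So OPT is at most the stated maximum.

Conversely, given a feasible $\rho$, send one message at date 0, which is "1" with probability $\rho(\theta)$ and "0" otherwise. After "1", the path $\overline{\mathbf A}$ is an equilibrium because $\overline U$ is nondecreasing in $A$. After "0", any equilibrium path is at least $\underline{\mathbf A}$.

*Part (ii).* Suppose $\underline U(A_0,\theta^\circ)>0$, and let $\rho$ be optimal. Take the deterministic target $\overline{\mathbf A}$. Let $P$ put mass $(1-\varepsilon)\mu_0(\theta)\rho(\theta)$ on each $\theta$, and let $Q$ put mass $\varepsilon\kappa$ on $\theta^\circ$. Then $P$ is obedient.

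Choose $\delta_0>0$ so that $c=\underline U(\max\{A_0-\delta_0,0\},\theta^\circ)$ is positive. If $d_t\le\delta_0$, then $A_t\ge A_0-\delta_0$, so the gain from action 1 in state $\theta^\circ$ is at least $c$. Thus $Q$ is a decoy. By Lemma 2, the put guarantees a payoff that tends to OPT as $\varepsilon\to0$.

If $\mathbb E_{\mu_0}[\overline U(A_0,\theta)]>0$, take instead $P_\Theta=\mu_0-Q_\Theta$. This is obedient for small $\varepsilon$, and there is no residual mode.

If (S) fails, the gain from action 1 along $\underline{\mathbf A}$ is nonpositive at every date and in every state. Always choosing 0 is then an equilibrium under any information.

*Part (iii).* When the state is known, silence is optimal: under any other policy, players can ignore the messages and play any equilibrium of the silent game.

If (S) holds, use the put from part (ii). At a history with no disclosure and $R_t<\delta$, Lemma 2 yields the largest feasible continuation path, which no policy can beat. After a disclosure the state is known. If $R_t\ge\delta$ and there has been no disclosure, the state is known to be $\theta^\circ$, and the announcements carry no information.

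If (S) fails, every policy is optimal at the initial history, so it suffices to disclose the state at date 0. ∎

### Step 5. Proof of Theorem 3

Let $P^*$ be an obedient outcome that settles at $T_0>0$. Expectations refer to $P^*$. By compactness, the expected flow payoffs of any two distinct actions differ by at least some $c>0$ under each $\nu_\pi$. Let $\operatorname{top}(\pi)$ be the profile of top-ranked actions.

**Step 5A. A pure plan with few switches.** We first purify by chattering. Order each $S_p$ arbitrarily. For $n\in\mathbb N$, let $b^p_t$ be the least action at which the distribution function of $\alpha^p_t$ exceeds the fractional part $\{nt\}$. This action is $\mathcal F_t$-measurable and lies in the support of $\alpha^p_t$.

For measurable $f:[0,T_0]\to[0,1]$, the indicators of $\{nt\}<f(t)$ converge weakly to $f$. For simple $f$ this is periodic averaging, and any $f$ lies between two uniformly close simple functions. So the path generated by $b$ converges to $\mathbf x$ uniformly on $[0,T_0]$ as $n\to\infty$.

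Fix $n$. For $N\ge2$ and $v\in(0,1)$, set $\ell=T_0/(N-1)$ and
$$t_0=0,\qquad t_k=(k-1+v)\ell\quad(1\le k<N),\qquad t_N=T_0 .$$
Define action profiles as follows:

- $a_0$ maximizes $\mathbb E[U^p_0]$ in each population;
- $a_k=b_{t_k}$ for $1\le k<N$;
- $a_N$ is the settled profile, or any fixed profile if $T_0=T$.

Let $a(t)=a_k$ on $[t_k,t_{k+1})$ and $a(t)=a_N$ after $T_0$. Let $\mathbf z$ be the resulting path, and let $\sigma$ count the indices with $a_k\ne a_{k+1}$.

By continuity of translations in $L^1$ and dominated convergence,
$$\gamma(\ell)=\sup_{s\le\ell}\ \mathbb E\int_s^{T_0}1\{b_t\ne b_{t-s}\}\,dt\to0\quad\text{as }\ell\to0.$$
Averaging over the offset $v$ gives
$$\int_0^1\mathbb E\Big[\int_0^{T_0}1\{a(t)\neq b_t\}\,dt+\ell\sigma\Big]dv\le3\ell+2\gamma(\ell).$$
Choose $v$ so that the expectation is at most twice this bound and the obedience inequalities hold at $t_1,\dots,t_{N-1}$. The distance between $z_t$ and $x_t$ does not grow after $T_0$. Taking first $n$ and then $N$ large, we obtain a sequence of plans along which
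$$\ell\to0,\qquad\ell\,\mathbb E[\sigma]\to0,\qquad\mathbb E\Big[\sup_t|z_t-x_t|\Big]\to0,\qquad\mathbb E[e]\to0,\tag{3}$$
where $e=\sup_{t,p,a}|u_p(a,z_t,\theta)-u_p(a,x_t,\theta)|$.

**Step 5B. Restoring obedience.** We work with measures on states and sequences $(a_0,\dots,a_N)$, identifying a sequence with its path. A *node* of depth $k$ is an initial segment $h=(a_0,\dots,a_k)$, and $1_h$ indicates that the plan passes through $h$. Define
$$m_h=\mathbb E[1_h],\qquad e_h=\mathbb E[1_he],\qquad y_h=\mathbb E[1_hU_{t_k}(\mathbf x,\theta)],$$
and, for $k<N$, $\sigma_h=\mathbb E[1_h1\{a_{k+1}\ne a_k\}]$. The vector $y_h$ is indexed by populations and actions. For $k<N$, the profile $a_k$ maximizes $y_h$ in each population, by obedience and the choice of $a_0$.

For a measure $M$, write $Y_t(M)=\int U_t(\mathbf z,\theta)\,dM$. Write $y\equiv y'$ if $y-y'$ is constant within each population.

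A *patch* at $h$ is a measure under which $\theta$ is drawn from some $\nu_\pi$, and the sequence follows $h$ and then repeats $\operatorname{top}(\pi)$.

*Claim.* There is a constant $C$, independent of the plan, with the following property. For every node of depth $k<N$ and every vector $y$, some sum $H$ of patches at that node has $Y_{t_k}(H)\equiv y$ and mass at most $C|y|_\infty$.

To see this, let $v_\pi$ be the value of $Y_{t_k}$ for a patch of unit mass. It ranks actions according to $\pi$, with gaps of at least $c\min_p\int_{T_0}^\infty\beta_p$. Let $\psi$ be a unit vector that sums to zero in each population, and let $\pi$ rank actions in the order of $\psi$. Then
$$\psi\cdot v_\pi=\sum_p\frac1{|S_p|}\sum_{\{a,b\}\subseteq S_p}\big(\psi(a)-\psi(b)\big)\big(v_\pi(a)-v_\pi(b)\big)\ge c',$$
where $c'>0$ depends only on the game and $T_0$. By separation, the convex hull of the $v_\pi$, projected on the zero-sum subspace, contains the ball of radius $c'$ around zero. The claim follows.

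We now construct measures $M_h$ by backward induction. Each consists of the plan's law restricted to $h$, together with patches at $h$ and its descendants of total mass at most a number $q_h$. At depths $k<N$ we arrange that
$$Y_{t_k}(M_h)\equiv y_h+2B\ell\,(m_h+q_h)\,\mathbf 1_{a_k},\tag{4}$$
where $\mathbf 1_{a_k}$ is the indicator vector of the profile $a_k$. Over $[t_k,t_{k+1}]$, each coordinate of $Y_t(M_h)$ moves by at most $B\ell(m_h+q_h)$. So (4) makes $a_k$ optimal under $M_h$ throughout that period.

*Depth $N$.* Add one patch of mass $q_h=2e_h/c$ with $\operatorname{top}(\pi)=a_N$. Replacing $\mathbf x$ by $\mathbf z$ changes each normalized gain by at most $2e$. Hence obedience of $P^*$ makes $a_N$ optimal under $M_h$ at a.e. date in $(T_0,T)$. At this depth, (4) holds up to an error bounded by a constant times $e_h+\ell m_h$.

*Depth $k<N$.* Let $M'$ and $q'$ be the sums of the measures and of the numbers $q$ over the children of $h$. Modulo constants, the right side of (4) differs from $Y_{t_k}(M')$ through three terms.

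- Flow payoffs over $[t_k,t_{k+1}]$ contribute at most $\ell e_h+B\ell q'$.
- The multiples of indicator vectors contribute at most $2B\ell(\sigma_h+q_h+q')$.
- If $k=N-1$, the errors at depth $N$ contribute at most a constant times $e_h+\ell m_h$.

By the claim, there is a constant $K$, independent of the plan, such that (4) can be achieved by adding to $M'$ patches of mass at most
$$K\ell\,(e_h+\sigma_h+q_h+q')+K(e_h+\ell m_h)\,1\{k=N-1\}.$$
Define $q_h$ by setting $q_h-q'$ equal to this expression. For $K\ell\le1/2$, this linear equation has a nonnegative solution. The induction is complete.

Let $q^{(k)}$ be the sum of $q_h$ over nodes of depth $k$. Then $q^{(N)}=2\mathbb E[e]/c$, and
$$q^{(k)}\le(1+4K\ell)\,q^{(k+1)}+2K\ell\big(\mathbb E[e]+\Pr(a_{k+1}\ne a_k)\big)+2K(\mathbb E[e]+\ell)\,1\{k=N-1\}.$$
Since $N\ell\le2T_0$, iteration gives
$$q^{(0)}\le K'\big(\mathbb E[e]+\ell\,\mathbb E[\sigma]+\ell\big)$$
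for a constant $K'$ independent of the plan. By (3), $q^{(0)}\to0$.

Let $M$ be the measure at the root. Its restriction to a node $h$ equals $M_h$ plus those patches at strict ancestors of $h$ that pass through $h$. Under each such patch, the profile recommended at $h$ is $\operatorname{top}(\pi)$, which is optimal. Within period $k$, the past path reveals exactly the node of depth $k$. Hence $M$ is obedient.

**Step 5C. The decoy.** Define a probability measure $Q^\circ$ as follows. Start at $a_0$. At each step, repeat the last profile with probability $1-\zeta$, and otherwise draw a profile uniformly. Finally, draw $\theta$ from some $\nu_\pi$ with $\operatorname{top}(\pi)=a_N$.

Given any node, $a_N$ equals the current recommendation with probability at least $(1-\zeta)^N$. For every $\chi$, the expected gain from the recommendation over any other action is therefore at least
$$(1-\zeta)^Nc-2B\big(1-(1-\zeta)^N\big),$$
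which exceeds $c/2$ for small $\zeta>0$. Moreover, every sequence starting at $a_0$ has positive probability.

Set $\varepsilon=(q^{(0)}+\ell)/\kappa$, $P=(1-\varepsilon)M$ and $Q=\ell Q^\circ$. Then $P_\Theta+Q_\Theta\le\mu_0$, and $Q$ is a two-sided decoy for $P$ with no restriction on the shortfall. By Lemma 2, every equilibrium outcome of the resulting put is, as a measure, at least $1-\varepsilon$ times the law of $(\theta,\mathbf z)$ from Step 5A. Since $\varepsilon\to0$, (3) proves part (i).

**Step 5D. Part (ii).** If $T<\infty$, every outcome settles at $T_0=T$, so Lemma 1 and part (i) apply.

In the binary game, fix an obedient outcome and a date $s$. We construct an obedient outcome that agrees with it until $s$ and then settles. Call a random action $j\in\{0,1\}$ *stable* if
$$\mathbb E[j\,\overline U(A_s,\theta)\mid\mathcal F_s]\ \ge\ 0\ \ge\ \mathbb E[(1-j)\,\underline U(A_s,\theta)\mid\mathcal F_s].$$
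By monotonicity, choosing a stable $j$ forever is obedient at all dates after $s$.

Take $E$ from Lemma 3. Let $j^+=1$ on $E$. Off $E$, let $j^+=1$ if $\mathbb E[1_{E^c}\underline U(A_s,\theta)\mid\mathcal F_s]>0$, and $j^+=0$ otherwise. Lemma 3 and $\underline U\le\overline U$ show that $j^+$ is stable. Its path lies weakly above the original path. Exchanging the roles of the two actions gives a stable $j^-$ whose path lies weakly below the original.

The original value of $\mathbb E[g^{10}_s\mid\mathcal F_s]$ thus lies between its values under $j^-$ and $j^+$. Randomize between them, with $\mathcal F_s$-measurable weights, to match it. The resulting action is stable by linearity, and incentives before $s$ are unchanged. So the new outcome is obedient and settles.

These outcomes converge weakly to the original as $s\to\infty$. Part (i) and a diagonal argument give virtual implementability. For continuous $\phi$, weak convergence then gives $\mathrm{ADV}=\mathrm{OPT}$. ∎

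### Step 6. Existence of subgame perfect equilibria

*Histories after which no information arrives.* Here beliefs are fixed. Existence of an equilibrium path from any date and initial condition is standard (cf. Hofbauer and Sorger, 1999; Oyama, Takahashi and Hofbauer, 2008). The controls $\alpha$ form a weak\* compact convex set, and the path depends continuously on the control. Best responses maximize the linear functional (1), so the Kakutani–Fan–Glicksberg theorem applies.

To select paths consistently, note that the set of pairs $(s,\mathbf x)$ such that $\mathbf x$ is an equilibrium from date $s$ onward is closed. Given a history, take the least $s$ for which the history begins such a path. Among these paths, take the lexicographically least, using an enumeration of the coordinates at rational dates. Along the selected path, neither $s$ nor the selection changes. This defines a subgame perfect equilibrium.

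*Histories of a put without disclosure.* Suppose that no excluded action is chosen from now on. By (F2) the record stays constant, so no disclosure occurs. If $R_t<\delta$, inequality (2) makes excluded actions strictly suboptimal. If $R_t\ge\delta$, only the decoy remains. In Theorems 1 and 3 the decoy gives the same conclusion, and in Theorem 2 the state is known and the previous case applies.

In Theorems 2 and 3, every action other than the recommended one is excluded. Following the recommendations is therefore a continuation equilibrium.

In Theorem 1, freeze $w$ at its current value. Consider the game in which $(\theta,\mathbf z)$ has law proportional to $wP+Q$, conditioned on past announcements, and $\mathbf z$ is revealed in real time. Iterate the highest best response, starting from the highest actions. By supermodularity the iterates decrease, and by dominated convergence their limit is an equilibrium. By induction and the observation above, no iterate uses an excluded action. So the limit never triggers disclosure and is an equilibrium under the put.

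This limit dominates every profile that lies below its own highest best response. Its continuations are therefore again the largest equilibria, since splicing in a larger continuation would produce such a profile. The selection is thus consistent across histories. ∎

## Appendix B: Examples

In both examples $\Theta=\{H,L\}$, $T=\infty$, all rates $r_p$ and $\lambda_p$ equal 1, and everyone starts at action 0. We write $\mu_t$ for the public probability of $H$.

**Example 1 (A dominant action is not enough).** There is one population with actions $0<1<2$, and $\mu_0=1/20$. Let $y$ be the share playing 1 or 2, and let
$$u(0)=0,\qquad u(1)=6y-1-12\cdot1_H,\qquad u(2)=6y-20+21\cdot1_H .$$
The game is supermodular, and action 2 is strictly dominant in state $H$. Let $\phi=2\int_0^\infty e^{-2t}y_t\,dt$, which is at most $1/3$.

Under silence it is an equilibrium for everyone to choose 1. Its gain over action 0 is at least $6/3-1-12/20>0$, and action 2 is worse than action 1. So $\mathrm{OPT}=1/3$.

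Now fix any public policy. Let players choose 0 until the first date $\tau$ at which $\mu_\tau\ge1/2$, and follow a subgame perfect equilibrium afterward. Before $\tau$, the conditional probability that $\tau<\infty$ is at most $2\mu_t$, and $y$ is zero until $\tau$. The gain from action 1 over 0 is thus at most $12\mu_t-1-12\mu_t<0$. The gain from action 2 over 0 is at most $6-20+21/2<0$. So this is an equilibrium, and $\Pr(\tau<\infty)\le1/10$. Hence $\mathrm{ADV}\le1/30$.

**Example 2 (A commitment gap).** There are two populations with actions $\{0,1\}$, and $\mu_0=1/2$. Write $x^p$ for the share of population $p$ playing 1, and let
$$\Delta u_1=x^2+1_H-0.52,\qquad\Delta u_2=1_H-0.75,$$
$$\phi=100\cdot1\{x^1_1=1-e^{-1}\}+\liminf_{t\to\infty}x^1_t .$$
Theorem 1 applies. The first term of $\phi$ is earned exactly on the event $E$ that population 1 chooses 1 throughout $[0,1]$.

Suppose the designer is silent until date 1 and then discloses the state. Population 1's gain at $t<1$ is $e^{-2(1-t)}/6-0.02>0$. Hence $\mathrm{ADV}\ge100$.

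Suppose now that some policy is $\frac1{250}$-sequentially optimal, and fix one of its subgame perfect equilibria. Optimality at the initial history gives $100\Pr(E)+1\ge100-\frac1{250}$, so $\Pr(E)>50/51$.

Let $\tau$ be the first date at which $\mu_\tau\ge0.75$. Population 2 chooses 0 before $\tau$. By Markov's inequality for the stopped martingale, with probability at least $1/51$ we have both $\tau\ge1$ and $\mu_{1-}\le0.51$. So with positive probability both hold together with $E$. Condition on such a history, just before the date-1 message, and let $q$ be the probability that $\tau<\infty$.

Letting $t\uparrow1$ in population 1's incentive constraint gives $\mu_{1-}+q\ge0.52$. Hence $q\ge0.01$.

On the event $\mu_\infty<0.52$, we have $x^2_t\to0$. By dominated convergence for conditional expectations, population 1's expected gain then tends to $\mu_\infty-0.52<0$, so $x^1_t\to0$. The second term of $\phi$ therefore has expectation at most $s=\Pr(\mu_\infty\ge0.52)$. By the martingale property and Jensen's inequality at $\tau$,
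$$\mu_{1-}\ \ge\ 0.52\,s+\mathbb E[(\mu_\infty-0.52)^+]\ \ge\ 0.52\,s+0.23\,q .$$

At this history the first term of $\phi$ is already earned. The designer can split beliefs between 0 and a point just above $0.52$, where action 1 is dominant for population 1. This guarantees a second term arbitrarily close to $\mu_{1-}/0.52$. The continuation value ADV thus exceeds her payoff by at least $0.23\,q/0.52>1/250$, a contradiction.
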